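\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\ex}{\operatorname{ex}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt,topsep=4pt}
\title{The Burr--Erd\H{o}s--Graham--S\'os problem for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The maximal anti-Ramsey function $f(n,e,H)$ counts the colors needed to make all copies of $H$ rainbow in a best-chosen graph with $n$ vertices and $e$ edges. We determine its exponent of growth for every graph $H$ at every fixed edge density, apart from at most one critical density. The exponent is $0$, $1$, or $2$, and the passage to quadratic growth is located by a variant of the chromatic number. For every edge-critical graph we then decide whether, one edge above the Tur\'an number, the function is bounded, of order $n^{1+o(1)}$, or larger than linear by a power of $n$. The constant--linear--quadratic trichotomy known for odd cycles fails here: a triangle with a pendant path of three edges needs between $n^{1+c}$ and $n^{2-c}$ colors. Finally, the value $(1/8+o(1))n^2$ conjectured by Burr, Erd\H{o}s, Graham, and S\'os for odd cycles holds for all connected, $C_4$-free, edge-critical $3$-chromatic graphs of diameter at least $30$.
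\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An edge-coloring of a graph is \emph{valid} for $H$ if every copy of $H$, induced or not, is rainbow, that is, has no two edges of the same color. Let $f(n,e,H)$ be the smallest number of colors in a valid coloring of an $n$-vertex graph with at least $e$ edges. Burr, Erd\H{o}s, Graham, and S\'os~\cite{BEGS} introduced this function and asked how it depends on $H$. Throughout, $H$ is fixed, has $h$ vertices and at least two edges, and has no isolated vertex. We write $T_r(n)$ for the Tur\'an graph, $t_r(n)$ for its number of edges, and $P_j$ for the path on $j$ vertices.

For bipartite $H$, the papers~\cite{BEGS,BEFGS} identified an induced $2K_2$ in $H$ as the source of quadratic growth, and they obtained the bound $O(n^2/\log n)$ at fixed density when $H$ has no induced $2K_2$. S\'ark\"ozy and Selkow~\cite{SS} proved superlinear growth for connected bipartite graphs that are not complete bipartite. Among nonbipartite graphs, the well-understood cases are cliques and odd cycles. At $e=\lfloor n^2/4\rfloor+1$ the function is constant for $C_3$, linear for $C_5$, and quadratic for longer odd cycles~\cite{BEGS}. In the last case the conjectured value $(1/8+o(1))n^2$ was recently established by Buci\'c, Chen, and Ma~\cite{BCM} for lengths at least nine and by Shahab~\cite{Shahab} for length seven. We treat general graphs.

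A \emph{$k$-partition} of $H$ is an ordered partition of $V(H)$ into $k$ independent sets, some of which may be empty. Let $\sigma(H)$ be the least $k$ for which some $k$-partition has an induced $2K_2$ in the union of two classes, with $\sigma(H)=\infty$ if $H$ has no induced $2K_2$. A finite value of $\sigma(H)$ lies between $\chi(H)$ and $\chi(H)+2$.

\begin{theorem}\label{thm:density}
Let $\chi(H)=r+1$, fix $p$ with $1-1/r<p<1$, and put $e=\lfloor pn^2/2\rfloor$. If $H$ is not a disjoint union of cliques, then
\[
 f(n,e,H)=\begin{cases}
 n^{1+o(1)},& p<1-\dfrac1{\sigma(H)-1},\\[8pt]
 \Theta(n^2),& p>1-\dfrac1{\sigma(H)-1}.
 \end{cases}
\]
If $H$ is a clique, then $f(n,e,H)=\Theta(1)$. If $H$ is a disjoint union of two or more cliques, then $f(n,e,H)=\Theta(n)$.
\end{theorem}

For $p<1-1/r$ one color suffices. The second transition need not occur at the Tur\'an density. For example, the square of $P_6$ has $\chi=3$ and $\sigma=4$, so its function is nearly linear for $1/2<p<2/3$ and quadratic for $p>2/3$.

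We next turn to the exact threshold. Suppose that $\chi(H)=r+1\ge3$ and that $H$ is \emph{edge-critical}, meaning that $\chi(H-xy)=r$ for some edge $xy$. Then $\ex(n,H)=t_r(n)$ for large $n$~\cite{Sim}, and we put
\[
 \varphi_H(n)=f\bigl(n,t_r(n)+1,H\bigr).
\]
Two edges joining two independent sets induce one of five bipartite graphs, which we call \emph{shapes} and regard as having a left and a right side. They are the two-edge paths $\Lambda_L$ and $\Lambda_R$, centered on the left and on the right, together with $2K_2$, $P_4$, and $C_4$. For disjoint independent sets $A,B$ of $H$, let $\cS(A,B)$ be the set of shapes induced in $H$ with left side in $A$ and right side in $B$. A union of such sets is
\begin{itemize}
\item \emph{full} if it contains $\Lambda_L$, $\Lambda_R$, and $2K_2$;
\item \emph{tight} if it contains $P_4$ or $C_4$, in which case it also contains $\Lambda_L$ and $\Lambda_R$;
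\item \emph{light} if it is neither full nor tight.
\end{itemize}
A \emph{critical partition} consists of an edge $xy$ and an $r$-partition $(A_1,\dots,A_r)$ of $H-xy$ with $x,y\in A_1$. Taking unions over all critical partitions, define
\[
 \cT_1=\bigcup\cS\bigl(A_1\setminus\{x,y\},A_2\bigr),\qquad
 \cT_2=\bigcup\cS(A_2,A_3),
\]
with $\cT_2=\varnothing$ if $r=2$. We say that $H$ has a \emph{fork} if, in some critical partition, $x$ or $y$ has two neighbors in one class.

\begin{theorem}\label{thm:threshold}
Let $H$ be edge-critical with $\chi(H)=r+1\ge3$.
\begin{enumerate}
\item If $\cT_1$ or $\cT_2$ is full, then $\varphi_H(n)=\Theta(n^2)$.
\item If both sets are light, then $\varphi_H(n)=\Theta(n)$, unless both are empty and $H$ has no fork, in which case $\varphi_H(n)=\Theta(1)$.
\item In the remaining case, $\varphi_H(n)=n^{1+o(1)}$ if $\sigma(H)>r+1$, whereas $\varphi_H(n)=\Omega(n^{1+c})$ for some $c=c(H)>0$ if $\sigma(H)=r+1$.
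\end{enumerate}
\end{theorem}

The last lower bound cannot in general be made quadratic. Let $Q_\ell$ be a triangle with a pendant path of $\ell$ edges. This one family displays four different behaviors.

\begin{theorem}\label{thm:tadpole}
The function $\varphi_{Q_\ell}(n)$ is $\Theta(1)$ for $\ell=0$, is $\Theta(n)$ for $\ell\in\{1,2\}$, and is $\Theta(n^2)$ for $\ell\ge4$. There is $c>0$ such that, for all large $n$,
\[
 n^{1+c}\le\varphi_{Q_3}(n)\le n^{2-c}.
\]
\end{theorem}

Our final result shows that the formula of Buci\'c, Chen, and Ma for long odd cycles holds for a much wider class.

\begin{theorem}\label{thm:constant}
Let $H$ be a connected, edge-critical graph with $\chi(H)=3$, with no $C_4$, and with diameter at least $30$. Uniformly for $n^2/4<e\le\binom n2$,
\[
 f(n,e,H)=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+o(n^2).
\]
In particular, $\varphi_H(n)=(1/8+o(1))n^2$.
\end{theorem}

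Two matters are left open. We do not settle Erd\H{o}s Problem~\#810, which asks whether a graph of positive density can be colored with $n$ colors so that every $C_4$ is rainbow. By Proposition~\ref{prop:phases}, the $C_4$ shape is the only obstacle to separating linear from superlinear growth in Theorem~\ref{thm:density}. We also do not find the exponent in the last case of Theorem~\ref{thm:threshold}.

\subsection{Outline of the proof}
The lower bounds in the first three theorems come from one reduction. Fixing boundedly many vertices of the host leaves a dense bipartite graph in which every copy of certain shapes extends to $H$. For the nearly linear upper bounds we intersect a Tur\'an graph with a construction of Alon, Moitra, and Sudakov~\cite{AMS}. Li, Ning, and Xie~\cite{LNX} earlier applied constructions from~\cite{AMS} to $H=P_4$.

At the threshold two costs compete. If a tight set of shapes is rainbow, then large color classes force many missing edges between the parts of a nearly $r$-partite host. These must be replaced by edges inside the parts, which create many copies of $K_{r+1}$ and hence force many colors. Neither cost can be nearly linear unless the other is large, and for $Q_3$ both can be made subquadratic.

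Section~\ref{sec:shapes} gives the reduction. Sections~\ref{sec:density} and~\ref{sec:threshold} prove Theorems~\ref{thm:density} and~\ref{thm:threshold}, Section~\ref{sec:intermediate} proves Theorem~\ref{thm:tadpole}, and Section~\ref{sec:constant} proves Theorem~\ref{thm:constant}. In all statements $n$ is sufficiently large.

\section{Shapes and dense pairs}\label{sec:shapes}

\subsection{Extending shapes}
Write $G[X,Y]$ for the bipartite graph of edges of $G$ between disjoint sets $X$ and $Y$, and $e(X,Y)$ for its size. Copies of shapes in $G[X,Y]$ have their left side in $X$ and need not be induced.

\begin{lemma}[Dense pair]\label{lem:pair}
Let $k\ge2$ and $D=(h+1)^k$, and fix distinct $i,j\in[k]$. Let $G$ have $n$ vertices, and let $\cK$ be a set of at least $\kappa n^k$ ordered $k$-cliques of $G$, where $\kappa\ge n^{-1/(2D)}$. There are disjoint sets $W_1,\dots,W_k,X,Y$, with $|W_l|=h$ for all $l$, that have the following properties. Put $W_i'=W_i\cup X$, $W_j'=W_j\cup Y$, and $W_l'=W_l$ for $l\ne i,j$.
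\begin{enumerate}
\item $e(X,Y)\ge\kappa^Dn^2/8$.
\item Vertices in different sets $W_l'$ are adjacent, except possibly when one is in $X$ and the other is in $Y$.
\item Every vertex of $W_l'$ is the $l$th entry of a member of $\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider arrays of vertices $(v_{l,s})$, with $l\in[k]$ and $0\le s\le h$, such that $(v_{1,s_1},\dots,v_{k,s_k})\in\cK$ for all $s_1,\dots,s_k$. Apply Jensen's inequality once in each of the $k$ coordinates. Each application raises the density to the power $h+1$, so there are at least $\kappa^Dn^{k(h+1)}$ such arrays. Only $O(n^{k(h+1)-1})$ have a repeated entry, which is fewer than half of them.

By averaging, we can fix all entries other than $v_{i,0}$ and $v_{j,0}$ so that at least $\kappa^Dn^2/2$ pairs $(a,b)$ complete the array without repetition. Put $W_l=\{v_{l,1},\dots,v_{l,h}\}$. A random bipartition of $V(G)$ shows that, for some bipartition, at least a quarter of the pairs have $a$ on the first side and $b$ on the second. Let $X$ and $Y$ be the sets of first and second entries of these pairs. The pairs are distinct edges, which gives (i). Properties (ii) and (iii) follow from the definition of the arrays.
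\end{proof}

We use the lemma in the following way.

\begin{lemma}[Extension]\label{lem:extend}
In the setting of Lemma~\ref{lem:pair}, let $(A_1,\dots,A_k)$ be a $k$-partition of a graph $H'$ with at most $h$ vertices, and let $F\in\cS(A_i,A_j)$, computed in $H'$. Every copy of $F$ in $G[X,Y]$ extends to an embedding of $H'$ that maps each $A_l$ into $W_l'$.
\end{lemma}
\begin{proof}
Map an induced occurrence of $F$ in $H'$ to the given copy, and map the remaining vertices of $A_l$ injectively into $W_l$. Since the occurrence is induced, the only edges required between $X$ and $Y$ are those of the copy. All other edges are supplied by Lemma~\ref{lem:pair}(ii).
\end{proof}

\subsection{The bipartite problem}
In the next two lemmas, $\cS$ is a union of sets of the form $\cS(A,B)$, and $|X|,|Y|\le n$.

\begin{lemma}\label{lem:lower}
Suppose that $G[X,Y]$ has $m$ edges and is colored with $q$ colors so that all copies of members of $\cS$ are rainbow.
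\begin{enumerate}
\item If $\cS\ne\varnothing$, then $q\ge m/n$.
\item If $\cS$ is full, then $q=m$.
\item If $\cS$ is tight, then every color class is a matching. Moreover, for two edges $ab,a'b'$ of one color, with $a,a'\in X$, at least one of $ab',a'b$ is a nonedge. If $P_4\in\cS$, both are nonedges.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Lambda_L\in\cS$, then the edges at each vertex of $X$ have different colors, and some such vertex has degree at least $m/n$. The case $\Lambda_R\in\cS$ is symmetric. The only other nonempty possibility is $\cS=\{2K_2\}$, and then each color class is a star with at most $n$ edges. This proves (i).

Any two edges form a copy of $\Lambda_L$, $\Lambda_R$, or $2K_2$, which proves (ii). A tight set contains both two-edge paths, so the color classes are matchings. One of the edges $ab',a'b$ would put $ab$ and $a'b'$ on a common $P_4$, and both together would put them on a common $C_4$. This proves (iii).
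\end{proof}

\begin{lemma}\label{lem:light}
If $\cS$ is light, the complete bipartite graph on $X,Y$ has a coloring with at most $n$ colors such that no copy of a member of $\cS$ is spanned by the endpoints of two edges of one color and contains both edges. If $\cS=\varnothing$, one color suffices.
\end{lemma}
\begin{proof}
If $2K_2\notin\cS$, use a proper edge-coloring. Two edges of one color then have four endpoints, while $\cS$ has no member with four vertices. If $2K_2\in\cS$, then one of the two-edge paths is absent from $\cS$, say $\Lambda_L$. Color each edge by its endpoint in $X$. Two edges of one color then span only $\Lambda_L$.
\end{proof}

\section{Hosts of fixed density}\label{sec:density}

We need two results on induced matchings.

\begin{theorem}[Ruzsa--Szemer\'edi~\cite{RS}]\label{thm:RS}
A graph on at most $n$ vertices whose edges are covered by $O(n)$ induced matchings has $o(n^2)$ edges.
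\end{theorem}

\begin{theorem}[Alon--Moitra--Sudakov~\cite{AMS}]\label{thm:AMS}
For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that, for all large $n$, some $n$-vertex graph has at most $n^{2-\delta}$ nonedges and can be partitioned into at most $n^{1+\varepsilon}$ induced matchings.
\end{theorem}

The construction in~\cite[Section~2.1]{AMS} is given for a geometric progression of orders. The statement for all large $n$ follows by taking induced subgraphs and adjusting $\varepsilon$ and $\delta$.

For $k\ge2$, let $\cS_k$ be the union of the sets $\cS(A_1,A_2)$ over all $k$-partitions of $H$. Since the classes can be permuted, $\cS_k$ contains $\cS(A_i,A_j)$ for all $i\ne j$. By definition, $2K_2\in\cS_k$ exactly when $k\ge\sigma(H)$.

\begin{proposition}\label{prop:phases}
Fix $k\ge2$ and $p\in(0,1)$, and write $f=f(n,\lfloor pn^2/2\rfloor,H)$.

If $p>1-1/(k-1)$, the following hold.
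\begin{enumerate}
\item If $\cS_k\ne\varnothing$, then $f=\Omega(n)$. If $\cS_k$ is full, then $f=\Omega(n^2)$.
\item If $P_4\in\cS_k$, then $f/n\to\infty$.
\item If $C_4\in\cS_k$ and $f=O(n)$, then there are $n$-vertex graphs with $\Omega(n^2)$ edges and an $n$-coloring in which every $C_4$ is rainbow.
\end{enumerate}
If $p<1-1/k$, the following hold.
\begin{enumerate}[start=4]
\item If $\cS_k$ is light, then $f=O(n)$. If it is empty, then $f\le\binom k2$.
\item If $k<\sigma(H)$, then $f\le n^{1+o(1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $p>1-1/(k-1)$, and take a validly colored host $G$. By supersaturation~\cite{ES}, $G$ has $\Omega(n^k)$ copies of $K_k$. Lemmas~\ref{lem:pair} and~\ref{lem:extend}, with $(i,j)=(1,2)$, give a pair $(X,Y)$ with $\Omega(n^2)$ edges in which all copies of members of $\cS_k$ are rainbow. Lemma~\ref{lem:lower} gives (i), and together with Theorem~\ref{thm:RS} it gives (ii). For (iii), retain the $n$ largest color classes of $G[X,Y]$.

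Now suppose $p<1-1/k$. A copy of $H$ in a subgraph of $T_k(n)$ inherits a $k$-partition. Thus any two of its edges between the same two parts induce, in $H$, a member of $\cS_k$. For (iv), color each pair of parts of $T_k(n)$ by Lemma~\ref{lem:light}, with disjoint palettes.

For (v), fix $\varepsilon>0$ and intersect $T_k(n)$ with the graph of Theorem~\ref{thm:AMS}. At least $t_k(n)-n^{2-\delta}\ge pn^2/2$ edges remain. Color each edge by its induced matching and by the pair of parts that it joins. If two edges of one color lay in a copy of $H$, they would form an induced $2K_2$ in the union of two classes of a $k$-partition. This is impossible when $k<\sigma(H)$. Hence $f\le\binom k2n^{1+\varepsilon}$.
\end{proof}

\begin{lemma}\label{lem:paths}
If $H$ is not a disjoint union of cliques, then $\Lambda_L,\Lambda_R\in\cS_k$ for all $k\ge\chi(H)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to find a $k$-partition in which some vertex has two neighbors in one class. Take any $k$-partition. If it fails, then $H$ has maximum degree at most $k-1$. Choose an induced $P_3$, put its two ends in one class, and assign the other vertices greedily. Each of them has at most $k-1$ neighbors, so a class is always available.
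\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose first that $H$ is not a disjoint union of cliques. Lemma~\ref{lem:paths} and Proposition~\ref{prop:phases}(i), with $k=r+1$, give the lower bound $\Omega(n)$. If $p<1-1/(\sigma(H)-1)$, choose $k<\sigma(H)$ with $p<1-1/k$ and apply part~(v). If $p>1-1/(\sigma(H)-1)$, then $\cS_k$ is full for $k=\sigma(H)$, and part~(i) gives the quadratic lower bound.

A disjoint union of cliques has no induced $P_3$. For $k\ge r+1$, its set $\cS_k$ is therefore empty if there is one clique and equal to $\{2K_2\}$ otherwise. Apply part~(i) with $k=r+1$ and part~(iv) with $k$ large.
\end{proof}

\section{The Tur\'an threshold}\label{sec:threshold}

In this section $H$ is edge-critical and $\chi(H)=r+1\ge3$. We use the following two theorems.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:joint}
For large $N$, every $N$-vertex graph with more than $t_r(N)$ edges has an edge that lies in at least $N^{r-1}/(10r)^{6r}$ copies of $K_{r+1}$.
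\end{theorem}

\begin{theorem}[Balogh et al.~{\cite[Theorem~1.2]{BBCLMS}}]\label{thm:far}
If an $n$-vertex graph $G$ cannot be made $r$-partite by deleting fewer than $m$ edges, then its number of copies of $K_{r+1}$ is at least
\[
 \frac{n^{r-1}}{\exp(2r)\,r!}\left(e(G)+m-\Bigl(1-\frac1r\Bigr)\frac{n^2}2\right).
\]
\end{theorem}

\subsection{Using the extra edge}

\begin{lemma}\label{lem:edge}
Every $n$-vertex graph $G$ with more than $t_r(n)$ edges has an edge $uv$ and $\Omega(n^r)$ ordered $r$-cliques $(w_1,\dots,w_r)$ in $G-u-v$ such that $w_2,\dots,w_r$ are adjacent to both $u$ and $v$. The implied constant depends only on $r$.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(2r^2)$. While the current graph, of order $N$, has a vertex of degree less than $(1-1/r-\varepsilon)N$, delete that vertex. Since $t_r(N)-t_r(N-1)\ge(1-1/r)N-1$, each step increases the excess over the Tur\'an number by more than $\varepsilon N-1$. On reaching order $N$, the excess is at least $\varepsilon(n^2-N^2)/2-n$, and it is at most $N^2/2$. The process therefore stops at some $N\ge\sqrt\varepsilon\,n/2$, and the excess stays positive throughout.

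Apply Theorem~\ref{thm:joint} to the final graph. It gives an edge $uv$ whose common neighborhood contains $\Omega(N^{r-1})$ cliques $\{w_2,\dots,w_r\}$. By the minimum degree condition, each of them has at least
\[
 N-(r-1)(1/r+\varepsilon)N\ge N/(2r)
\]
common neighbors. Any such neighbor other than $u$ and $v$ can serve as $w_1$.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $G$ be a validly colored $n$-vertex graph with more than $t_r(n)$ edges. For each nonempty $\cT\in\{\cT_1,\cT_2\}$ there is a pair $(X,Y)$ with $\Omega(n^2)$ edges in which all copies of members of $\cT$ are rainbow. If $H$ has a fork, the coloring uses $\Omega(n)$ colors.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pair} with $k=r$ to the cliques of Lemma~\ref{lem:edge}, taking $(i,j)=(1,2)$ for $\cT_1$ and $(i,j)=(2,3)$ for $\cT_2$. By Lemma~\ref{lem:pair}(iii), the sets $W_l'$ avoid $u$ and $v$, and both of these vertices are adjacent to all of $W_2',\dots,W_r'$.

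Take a critical partition. The vertices $x,y$ have no neighbors in $A_1\setminus\{x,y\}$. Hence every embedding of $H-x-y$ that maps $A_l\setminus\{x,y\}$ into $W_l'$ for all $l$ extends to $H$ by $x\mapsto u$ and $y\mapsto v$. The first assertion now follows from Lemma~\ref{lem:extend}.

If $H$ has a fork, we may assume that $x$ has two neighbors in $A_2$. Take $(i,j)=(1,2)$. Map these neighbors to any two vertices of $Y$, and map the other vertices of $H-x-y$ into the sets $W_l$. The edges from $u$ to $Y$ thus have pairwise different colors, and $|Y|\ge e(X,Y)/n=\Omega(n)$.
\end{proof}

\subsection{The polynomial gap}

\begin{proposition}\label{prop:gap}
If $\cT_1$ or $\cT_2$ is tight and $\sigma(H)=r+1$, then $\varphi_H(n)=\Omega(n^{1+c})$ with $c=1/(8(h+1)^{r+1})$.
\end{proposition}
\begin{proof}
Since $H$ contains an induced $P_3$, Lemma~\ref{lem:paths} shows that $\cS_{r+1}$ is full. Let $G$ have more than $t_r(n)$ edges and a valid coloring with $q$ colors.

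Suppose first that $G$ has at least $n^{r+1-2c}$ copies of $K_{r+1}$. Apply Lemma~\ref{lem:pair} with $k=r+1$ and $\kappa=n^{-2c}$, so that $\kappa^D=n^{-1/4}$. Lemmas~\ref{lem:extend} and~\ref{lem:lower}(ii) give $q\ge n^{7/4}/8$.

Suppose now that $G$ has fewer copies. Since $t_r(n)\ge(1-1/r)n^2/2-r$, Theorem~\ref{thm:far} gives a partition $V_1,\dots,V_r$ with $m=O(n^{2-2c})$ edges inside its parts. There are at most $t_r(n)$ pairs between different parts, and more than $t_r(n)-m$ of them are edges. Thus fewer than $m$ nonedges join different parts.

Let $(X,Y)$ be the pair supplied by Lemma~\ref{lem:critical} for the tight set. As $m=o(n^2)$, there are $i\ne j$ with $\Omega(n^2)$ edges between $X\cap V_i$ and $Y\cap V_j$. Suppose that $s$ of these edges have the same color. By Lemma~\ref{lem:lower}(iii) they form a matching, and each two of them give a nonedge between $V_i$ and $V_j$. Such a nonedge determines the two matching edges, so $\binom s2\le m$. Hence $s=O(n^{1-c})$, and $q=\Omega(n^{1+c})$.
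\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Lemmas~\ref{lem:critical} and~\ref{lem:lower} prove (i). They also give $\varphi_H(n)=\Omega(n)$ whenever $\cT_1\cup\cT_2\ne\varnothing$ or $H$ has a fork.

For the upper bounds in (ii), add an edge $uv$ to the part $V_1$ of $T_r(n)$. Use a separate palette for each pair of parts. Color the edges between $V_1\setminus\{u,v\}$ and $V_j$ by Lemma~\ref{lem:light} for $\cT_1$. For $2\le i<j$, color the edges between $V_i$ and $V_j$ by the same lemma for $\cT_2$. Give a new color to each edge meeting $\{u,v\}$.

Every copy of $H$ uses $uv$, because $\chi(H)>r$, and so it inherits a critical partition. Two of its edges with the same color would induce in $H$ a member of the corresponding set $\cT_1$ or $\cT_2$, contrary to Lemma~\ref{lem:light}. The coloring is therefore valid, and it has $O(n)$ colors. If there is no fork, then for each $j\ge2$ all edges from $u$ to $V_j$ may share one color, and likewise for $v$. If in addition $\cT_1$ and $\cT_2$ are empty, this leaves $O(1)$ colors.

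In case (iii), one of the two sets is tight. If $\sigma(H)=r+1$, apply Proposition~\ref{prop:gap}. If $\sigma(H)>r+1$, apply Proposition~\ref{prop:phases}(v) with $k=r+1$ and $1-1/r<p<1-1/(r+1)$, and use the monotonicity of $f$ in $e$.
\end{proof}

The nearly linear case can be superlinear. Take a path $a_1b_1a_2b_2$ and add two adjacent vertices $x,y$, both joined to $b_1$ and $b_2$. This graph $H$ has no induced $2K_2$, and $P_4\in\cT_1$. Thus $\varphi_H(n)=n^{1+o(1)}$, while Lemmas~\ref{lem:critical} and~\ref{lem:lower}(iii) and Theorem~\ref{thm:RS} give $\varphi_H(n)/n\to\infty$.

\section{Intermediate growth}\label{sec:intermediate}

The missing edges in Theorem~\ref{thm:AMS} can be repaid by a small clique. This confines all triangles to a small set of edges.

\begin{proposition}\label{prop:sub}
There is an absolute constant $c>0$ with the following property. If every induced $2K_2$ in $H$ has an edge that lies in a triangle of $H$, then
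\[
 f\bigl(n,\lfloor n^2/4\rfloor+1,H\bigr)=O(n^{2-c}).
\]
\end{proposition}
\begin{proof}
Take the graph of Theorem~\ref{thm:AMS} with $\varepsilon=1/2$, and retain only its edges across a balanced bipartition $(V_1,V_2)$. Choose $U\subseteq V_1$ with $|U|=\lceil2n^{1-\delta/2}\rceil$, and add all edges inside $U$. Since $\binom{|U|}2\ge n^{2-\delta}+1$, the resulting graph $G$ has more than $\lfloor n^2/4\rfloor$ edges.

Give each edge meeting $U$ a color of its own, and color every other edge by its induced matching. This uses $O(n^{2-\delta/2})+n^{3/2}$ colors. Two edges of one color avoid $U$ and form an induced $2K_2$ in $G$. If they belonged to a copy of $H$, one of them would lie in a triangle of $G$. But every triangle of $G$ has at least two vertices in $U$, so each of its edges meets $U$. Hence the coloring is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tadpole}]
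Let the triangle be $xyz$ and the pendant path be $zp_1\cdots p_\ell$. Up to symmetry, the critical edges are $xy$ and $xz$. Deleting the ends of $xy$ leaves $P_{\ell+1}$, and deleting the ends of $xz$ leaves $P_\ell$ and an isolated vertex. Also $\cT_2=\varnothing$.

For $\ell=0$, the set $\cT_1$ is empty and there is no fork. For $\ell\in\{1,2\}$, the set $\cT_1$ is light, and the neighbors $y,p_1$ of $z$ form a fork for the critical edge $xz$. For $\ell\ge4$, the path $P_{\ell+1}$ makes $\cT_1$ full. Theorem~\ref{thm:threshold} settles these cases.

For $\ell=3$, the set $\cT_1$ contains $P_4$ and does not contain $2K_2$. The partition
\[
 \{x,p_1,p_3\},\quad\{y,p_2\},\quad\{z\}
\]
has the induced matching $\{xy,p_2p_3\}$ in its first two classes, so $\sigma(Q_3)=3$. Proposition~\ref{prop:gap} gives the lower bound. The edges outside the triangle form a $P_4$, which has no induced $2K_2$, so Proposition~\ref{prop:sub} gives the upper bound.
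\end{proof}

\section{The constant for graphs of large diameter}\label{sec:constant}

Let $H$ be as in Theorem~\ref{thm:constant}. Put
\[
 \alpha=\frac12+\sqrt{\frac e{n^2}-\frac14},\qquad \beta=1-\alpha.
\]
Then $e=(\alpha^2+\beta^2)n^2/2$, and the assertion is that $f(n,e,H)=(\alpha^2/2+o(1))n^2$.

The upper bound is the construction of~\cite{BEGS,BCM}. Take two disjoint cliques, the larger of order $\lceil n/2+\sqrt{e-n^2/4+n/2}\rceil$. Together they have at least $e$ edges. Color each clique injectively from one common palette. The coloring is valid because $H$ is connected.

For the lower bound we need two published facts.

\begin{lemma}[{\cite[Lemma~3.1]{BCM}}]\label{lem:diameter}
A graph with $M$ vertices and $m\ge M^2/4$ edges has a set of at least $M/2+\sqrt{m-M^2/4}$ vertices whose pairwise distances are at most three.
\end{lemma}

\begin{lemma}[Edwards; Khad\v{z}iivanov--Nikiforov~\cite{KN}]\label{lem:book}
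A graph with $N$ vertices and more than $N^2/4$ edges has two adjacent vertices with more than $N/6$ common neighbors.
\end{lemma}

\subsection{A large set of good edges}
Fix $0<\eta<10^{-6}$ and $d=\eta/2$, and choose $\varepsilon>0$ small in terms of $d$ and $h$. Let $G$ be a validly colored graph with $n$ vertices and exactly $e$ edges. Szemer\'edi's regularity lemma~\cite{Sz} gives an exceptional set of at most $\varepsilon n$ vertices and $M$ clusters of a common size $\lambda$, with at most $\varepsilon M^2$ irregular pairs. Here $M\ge4/\eta$, and $M$ is bounded in terms of $\eta$ and $\varepsilon$. Let $R$ be the graph on the clusters whose edges are the $\varepsilon$-regular pairs of density at least $d$.

As in the cleanup of~\cite[Section~6]{Shahab}, let $G'$ consist of the edges of $G$ that lie in a pair of $R$ and whose ends each have at least $(d-\varepsilon)\lambda$ neighbors in the opposite cluster. By regularity, this last condition excludes fewer than $\varepsilon\lambda$ vertices on each side of a pair. The total loss is at most $(4\varepsilon+d+1/M)n^2\le\eta n^2$. Consequently
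\[
 e(R)/M^2\ge e/n^2-\eta.
\]

There is a set $A$ of clusters, at pairwise distance at most three in $R$, with
\begin{equation}\label{eq:A}
 |A|\ge(\alpha-2\sqrt\eta)M.
\end{equation}
If $e(R)\ge M^2/4$, this follows from Lemma~\ref{lem:diameter}. Otherwise $\alpha\le1/2+\sqrt\eta$, and we take a largest neighborhood in $R$, which has size at least $(1/2-2\eta)M$.

Write $V(A)$ for the union of the clusters in $A$, and call an edge of $G'$ \emph{good} if it meets $V(A)$. By~\eqref{eq:A}, the number of good edges is at least
\begin{equation}\label{eq:good}
 e-\eta n^2-\tfrac12(\beta+3\sqrt\eta)^2n^2
 \ge\bigl(\alpha^2/2-4\sqrt\eta\bigr)n^2.
\end{equation}
Let $A^+$ consist of $A$ and its neighbors in $R$. The next lemma places an image for the critical edge close to $A$.

\begin{lemma}\label{lem:anchor}
There are an edge $uv$ of $G$ and a cluster $C\in A^+$ that contains at least $\lambda/50$ common neighbors of $u$ and $v$.
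\end{lemma}
\begin{proof}
Let $bM$ be the number of clusters outside $A^+$. If $b<1/7$, apply Lemma~\ref{lem:book} to $G$. At least $(1/6-1/7-\varepsilon)n\ge n/50$ of the common neighbors lie in $V(A^+)$, and we average over its clusters.

Suppose that $b\ge1/7$. No edge of $G'$ joins $V(A)$ to a cluster outside $A^+$. By~\eqref{eq:A}, the number of edges of $G'$ that meet a cluster outside $A^+$ is at most
\[
 \left(\frac{b^2}2+b\Bigl(\frac12+2\sqrt\eta-b\Bigr)\right)n^2
 \le\left(\frac{b(1-b)}2+2\sqrt\eta\right)n^2.
\]
Hence the number of edges of $G$ inside $V(A^+)$ is at least
\[
 \left(\frac{(1-b)^2}4+\frac{b^2}4-3\sqrt\eta\right)n^2>\frac{|V(A^+)|^2}4.
\]
Apply Lemma~\ref{lem:book} to $G[V(A^+)]$ and average over its clusters.
\end{proof}

\subsection{Embedding through two edges}

\begin{lemma}\label{lem:two}
Any two good edges that avoid $u$ and $v$ lie in a common copy of $H$.
\end{lemma}
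\begin{proof}
Let $xy$ be a critical edge of $H$, and let $L_i$ be the set of vertices at distance $i$ from $\{x,y\}$. The graph $H-xy$ is bipartite with $x$ and $y$ on the same side. Thus every edge other than $xy$ joins two consecutive layers. If $L_m$ is the last nonempty layer, then $H$ has diameter at most $2m+1$, so $m\ge15$. Choose a path $p_1\cdots p_m$ with $p_i\in L_i$.

We shall map $x,y$ to $u,v$, and $L_i$ into $C_i$, where $C=C_1,C_2,\dots$ is a walk in $R$. We first choose the walk and prescribe the images of a few vertices $p_i$.

Suppose that the two edges $ab$ and $a'b'$ are disjoint. Let $P,Q,P',Q'$ be the clusters of $a,b,a',b'$, named so that $P,P'\in A$. Walk from $C$ to $C_s=P$ with $s\le5$, and continue with $Q,P,Q,P$. Then walk to $C_{s'}=P'$ with $s+4\le s'\le s+7$, and continue with $Q',P',Q',P'$. Prescribe
\[
 p_{s+2}\mapsto a,\quad p_{s+3}\mapsto b,\quad
 p_{s'+2}\mapsto a',\quad p_{s'+3}\mapsto b'.
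\]
These vertices exist because $s'+3\le15$.

Suppose instead that the edges are $ab$ and $ab'$, and let $P,Q,Q'$ be the clusters of $a,b,b'$. The distance from $C$ to $P$ is at most five. After adding one round trip to $Q$, we reach $C_s=P$ with $3\le s\le8$. Continue with $Q,P,Q',P$, and prescribe
\[
 p_{s+1}\mapsto b,\quad p_{s+2}\mapsto a,\quad p_{s+3}\mapsto b'.
\]
In both cases, extend the walk as far as needed by alternating along its last edge.

No vertex of $L_1$ is adjacent to a prescribed $p_i$, and no unprescribed vertex is adjacent to two of them. In the first case this follows from the layer structure. In the second it also uses the absence of a $C_4$, which makes $p_{s+2}$ the only common neighbor of $p_{s+1}$ and $p_{s+3}$.

Give each unprescribed vertex $w\in L_i$, $i\ge1$, a target set in $C_i$. If $i=1$, take $N(u)\cap N(v)\cap C_1$. If $w$ is adjacent to a prescribed $p_j$, take the neighborhood in $C_i$ of the image of $p_j$. Otherwise take all of $C_i$. In the second situation, our choice of walk ensures that the image of $p_j$ has an edge of $G'$ to $C_i$. Every target therefore has at least $d\lambda/2$ vertices.

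Embed the unprescribed vertices one at a time. For each, choose an unused vertex of its target that is adjacent to at least a $(d-\varepsilon)$-fraction of the target of every neighbor not yet embedded, and replace those targets by their intersections with its neighborhood. All targets retain at least $(d/2)^{h+1}\lambda$ vertices. By regularity, at most $h\varepsilon\lambda+h$ choices are excluded at each step. For our choice of $\varepsilon$ and large $n$, the embedding can be completed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
At most $2n$ good edges meet $\{u,v\}$. By Lemma~\ref{lem:two}, the others have pairwise different colors. Thus~\eqref{eq:good} gives
\[
 f(n,e,H)\ge\bigl(\alpha^2/2-4\sqrt\eta\bigr)n^2-2n.
\]
This holds for all $n$ larger than a bound depending only on $\eta$ and $H$. Since $\eta$ is arbitrarily small, it matches the two-clique upper bound.
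\end{proof}

\end{document}
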